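\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Open problem}

\title{Short proofs of critical properties\\ of bipartite permutation graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alecu, Lozin and Malyshev proved that there is exactly one boundary class for well-quasi-ordering among bipartite permutation graphs, that linear forests form a minimal hard class for {\sc induced subgraph isomorphism}, and that a bipartite permutation graph containing all $n$-vertex bipartite permutation graphs has $\Omega(n^\alpha)$ vertices for every $\alpha<2$. We give short proofs of these three theorems. Our proof of the last one also improves the bound to $\Omega(n^2/\log n)$.
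\end{abstract}

\section{Introduction}

A class of graphs is \emph{hereditary} if it contains the induced subgraphs of all its members. To understand why such a class is complicated, one looks for the smallest subclasses that are still complicated. Alecu, Lozin and Malyshev \cite{ALM} did this for the \emph{bipartite permutation graphs}, a class introduced in \cite{SBS}. Their paper does not single out one main theorem. We therefore treat both results that its introduction puts forward, together with the lower bound that concludes it. These are Theorems 2, 12 and 14 of the arXiv version.

\begin{itemize}
\item \emph{There is a unique boundary class.} The proof in \cite{ALM} rests on two general results on boundary classes \cite{KLR} and on a theorem of Lozin and Mayhill \cite{LM}. In Section~\ref{sec:wqo} we dispense with the general results, and we prove the theorem of Lozin and Mayhill instead of quoting it.

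\item \emph{Linear forests are a minimal hard class for {\sc induced subgraph isomorphism}.} The proof in \cite{ALM} builds an integer program and appeals to integer programming in fixed dimension. In Section~\ref{sec:algo} we simply list the induced subgraphs.

\item \emph{Universal graphs have almost quadratic order.} The proof in \cite{ALM} builds a rigid graph from two interlaced paths, analyses it using the lettericity of paths \cite{Fer}, and counts vertex sets according to their multisets of distances. In Section~\ref{sec:uni} rigidity follows from the pigeonhole principle, and the count is a single injection. This also gives a stronger bound.
\end{itemize}

The three proofs are independent of each other and use no result of \cite{ALM}. The standard tools that we need are stated in Section~\ref{sec:bpg}.

Graphs are finite and simple, and ``contains'' always refers to induced subgraphs. We write $P_n$ and $C_n$ for the path and the cycle on $n$ vertices, $G+G'$ for a disjoint union, and $kG$ for the disjoint union of $k$ copies of $G$.

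\section{Bipartite permutation graphs and their levels}
\label{sec:bpg}

Let $w=w_1\ldots w_n$ be a word whose letters are integers. The graph $G(w)$ has the positions $1,\ldots,n$ as vertices, and positions $p<q$ are adjacent if and only if $w_q=w_p+1$. We call $\lambda(p)=w_p$ the \emph{level} of $p$. Adding a constant to all letters does not change the graph, and passing to a subsequence gives an induced subgraph. Repeating a letter in place replaces a vertex by \emph{twins}, that is, non-adjacent vertices with the same neighbours.

Lozin and Rudolf \cite{LR} showed that $G((12\ldots n)^n)$ is a bipartite permutation graph containing all bipartite permutation graphs on $n$ vertices. Up to a shift, every word is a subsequence of $(12\ldots n)^n$ for large $n$. This gives the usual description of the class (see also \cite{TNJC}).

\begin{theorem}[\cite{LR}]\label{thm:words}
The bipartite permutation graphs are exactly the graphs $G(w)$.
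\end{theorem}

\begin{lemma}\label{lem:levels}
Every edge of $G(w)$ joins two consecutive levels, and two edges joining the same two levels never induce a $2K_2$.
\end{lemma}

\begin{proof}
The first claim holds by definition. Let $uv$ and $u'v'$ be disjoint edges joining the same two levels, with $u<u'$ on the lower level. Then $u<u'<v'$, so $uv'$ is an edge.
\end{proof}

Section~\ref{sec:wqo} uses two more classical facts. The first is that a permutation graph has no induced cycle of length at least $5$ \cite{Gal}. For the second, recall that a quasi-order is a \emph{well-quasi-order} (wqo) if every infinite sequence $q_1,q_2,\ldots$ has $q_i\le q_j$ for some $i<j$. \emph{Higman's lemma} \cite{Hig} says that the finite words over a wqo alphabet are wqo, where $w\le w'$ means that $w$ is dominated letter by letter by a subsequence of $w'$.

\section{Well-quasi-ordering and the boundary class}
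\label{sec:wqo}

Boundary classes originate in \cite{Ale} and were adapted to well-quasi-ordering in \cite{KLR}.

\begin{definition}
A hereditary class of bipartite permutation graphs is \emph{bad} if it is not wqo by the induced subgraph relation. A \emph{limit class} is the intersection of a decreasing sequence of bad classes. A \emph{boundary class} is a minimal limit class.
\end{definition}

Take a path with $k\ge1$ edges. Attaching two leaves to one end gives the graph $S_{1,1,k}$, and attaching two leaves to each end gives the graph $H_k$. The latter is a bipartite permutation graph, since it is given by the word $-1,-1,0,1,\ldots,k,k+1,k+1$. Let $\mathcal L$ be the hereditary class of graphs in which at most two components have the form $S_{1,1,k}$ and all other components are paths. Two facts are immediate:
\begin{itemize}
\item[(a)] $H_k$ is not in $\mathcal L$, but all its proper induced subgraphs are;
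\item[(b)] each graph in $\mathcal L$ is contained in $H_k$ for all sufficiently large $k$.
\end{itemize}

The next lemma is the theorem of Lozin and Mayhill \cite{LM}. It was proved again, in the more general settings of permutations and posets, in \cite{ABRV} and \cite{PZ}. The plan of cutting the graph into a part of bounded diameter and pendant paths comes from that work, and the use of Higman's lemma on such words goes back to \cite{Pet}. We only streamline the plan: the bounded part is a ball and the paths become labels, so there is no need to count the paths or to locate them in the word.

\begin{lemma}\label{lem:wqo}
For each $c\ge1$, the bipartite permutation graphs containing no $H_k$ with $k\ge c$ are wqo.
\end{lemma}

\begin{proof}
By Higman's lemma applied to lists of components, it suffices to consider connected graphs. Given such a graph $G$, choose a root $r$, of degree at least $3$ if possible.

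\emph{Every vertex of degree at least $3$ is within distance $c+3$ of $r$.} Otherwise there is a shortest path $r=x_0,x_1,\ldots,x_d$ with $d\ge c+4$ whose ends both have degree at least $3$. Take two neighbours of $x_0$ other than $x_1$. As the path is shortest and $G$ is bipartite, their only other possible neighbour on the path is $x_2$. If neither is adjacent to $x_2$, use them as leaves at $x_0$. If one of them is, discard $x_0$ and use this vertex and $x_1$ as leaves at $x_2$. Do the same at the other end. The first two leaves are at distance $1$ from $r$ and the other two are at distance at least $d-1\ge4$. So we have an induced $H_k$ with $k\ge d-4\ge c$, a contradiction.

\emph{Every vertex on a cycle is within distance $c+5$ of $r$.} Indeed, a shortest cycle through it is induced, so it is a $C_4$. This $C_4$ either is all of $G$ or has a vertex of degree at least $3$.

Put $D=c+6$. A vertex at distance at least $D$ from $r$ has degree at most $2$ and lies on no cycle. It therefore has exactly one neighbour closer to $r$, and at most one other neighbour, which is farther from $r$. Thus $G$ consists of the ball $B$ of radius $D$ around $r$ and disjoint paths hanging from distinct vertices of $B$. For $x\in B$, let $t(x)\ge0$ be the length of the path hanging from $x$.

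Represent $G[B]$ by a word in which $\lambda(r)=0$, so that all levels lie in $\{-D,\ldots,D\}$. Replace the letter of each vertex $x$ by the pair $(\lambda(x),t(x))$. These pairs are wqo if we declare $(i,s)\le(j,t)$ when $i=j$ and $s\le t$. By Higman's lemma, any infinite sequence of our graphs has a term $G$ and a later term $G'$ whose words satisfy $w\le w'$. This embeds the ball of $G$ in the ball of $G'$ as an induced subgraph, without decreasing $t$. Extending the embedding along the hanging paths shows that $G'$ contains $G$.
\end{proof}

\begin{theorem}\label{thm:boundary}
The class $\mathcal L$ is the unique boundary class of bipartite permutation graphs.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:wqo}, a bad class contains $H_k$ for arbitrarily large $k$, so by (b) it contains $\mathcal L$. Hence every limit class contains $\mathcal L$. By (a), the graphs $H_k$ form an antichain and the classes $\mathcal L\cup\{H_k:k\ge i\}$ are hereditary. These classes are therefore bad, and their intersection $\mathcal L$ is itself a limit class.
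\end{proof}

As in \cite{ALM}, it follows that every infinite chain $\mathcal X_1\supsetneq\mathcal X_2\supsetneq\cdots$ of hereditary classes of bipartite permutation graphs has $\mathcal L\subseteq\mathcal X_1$. Indeed, any choice of graphs $G_i\in\mathcal X_i\setminus\mathcal X_{i+1}$ shows that $\mathcal X_1$ is bad.

\section{Algorithmic problems and minimal classes}
\label{sec:algo}

The {\sc induced subgraph isomorphism} problem for a class $\mathcal X$ asks whether a given graph $G\in\mathcal X$ contains a given graph $F$. A \emph{linear forest} is a disjoint union of paths. Hardness for linear forests goes back to Damaschke \cite{Dam}, and we recall a reduction for completeness. The algorithm below is the familiar dynamic program for packing items of boundedly many sizes.

\begin{theorem}\label{thm:isi}
{\sc Induced subgraph isomorphism} is NP-hard for linear forests, and is solvable in polynomial time for every proper hereditary subclass of linear forests.
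\end{theorem}

\begin{proof}
Bin packing is NP-hard even with all numbers written in unary \cite{GJ}, and after doubling we may assume that all sizes are at least $2$. Items of sizes $a_1,\ldots,a_r$ fit into $b$ bins of capacity $c$ if and only if $bP_{c-1}$ contains $P_{a_1-1}+\cdots+P_{a_r-1}$. This proves hardness.

Every linear forest is contained in a path, so a proper hereditary subclass omits some $P_{k+1}$. Let $G$ be an $n$-vertex graph in this subclass. An induced subgraph of $G$ is determined up to isomorphism by the vector in $\{0,\ldots,n\}^k$ that counts its components $P_1,\ldots,P_k$. Deleting a vertex replaces one component $P_i$ by $P_j+P_{i-1-j}$, where $0\le j<i$ and $P_0$ is empty. Starting from the vector of $G$, we apply these moves in all possible ways and discard repetitions. This lists all induced subgraphs of $G$, up to isomorphism, in time $n^{O(k)}$. It remains to check whether $F$ is on the list.
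\end{proof}

The integer program of \cite{ALM} gives a running time whose exponent does not depend on $k$, but the theorem does not require this.

\section{Universal graphs and rigid paths}
\label{sec:uni}

We keep the strategy of \cite{ALM}, which is to find a path that is forced to cross the levels at a fixed speed and then to replace some of its vertices by many twins. The final count is analogous to the one for sets containing a translate of every $k$-element set \cite{ABS}.

Let $Q_t$ be a path $x_0x_1\ldots x_t$ with a square built on each edge. That is, for $1\le i\le t$ we add vertices $a_i,b_i$ and edges $x_{i-1}a_i$, $a_ib_i$, $b_ix_i$ (Figure~\ref{fig:Q}). This graph has $3t+1$ vertices. It is a bipartite permutation graph, given by the word
\[
\underbrace{0,\,1,\,\ldots,\,t}_{x_0,\ldots,x_t},\quad
\underbrace{t,\,t+1}_{a_t,\,b_t},\quad
\underbrace{t-1,\,t}_{a_{t-1},\,b_{t-1}},\quad\ldots,\quad
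\underbrace{1,\,2}_{a_1,\,b_1}.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0)--(8,0);
\foreach \i in {0,...,4}{
  \fill (2*\i,0) circle (2pt);
  \node[below] at (2*\i,-0.05) {$x_{\i}$};
}
\foreach \i in {1,...,4}{
  \draw (2*\i-2,0)--(2*\i-1.55,1);
  \draw (2*\i,0)--(2*\i-0.45,1);
  \draw[very thick] (2*\i-1.55,1)--(2*\i-0.45,1);
  \fill (2*\i-1.55,1) circle (2pt);
  \fill (2*\i-0.45,1) circle (2pt);
  \node[above] at (2*\i-1.55,1.05) {$a_{\i}$};
  \node[above] at (2*\i-0.45,1.05) {$b_{\i}$};
}
\end{tikzpicture}
\caption{The graph $Q_4$. Any two thick edges induce a $2K_2$.}
\label{fig:Q}
\end{figure}

\begin{lemma}\label{lem:rigid}
Every induced copy of $Q_t$ in a graph $G(w)$ satisfies
\[
t-4\le|\lambda(x_t)-\lambda(x_0)|\le t .
\]
\end{lemma}

\begin{proof}
The upper bound is clear. Let $p$ and $q$ be the lowest and highest levels of the path $x_0\ldots x_t$. The $t$ edges $a_ib_i$ lie within the levels $p-1,\ldots,q+1$, and by Lemma~\ref{lem:levels} no two of them join the same two levels. Hence $q-p\ge t-2$. A subpath from level $p$ to level $q$ thus uses all but at most two edges of the path, and so $|\lambda(x_t)-\lambda(x_0)|\ge q-p-2\ge t-4$.
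\end{proof}

\begin{theorem}\label{thm:universal}
A bipartite permutation graph containing all $n$-vertex bipartite permutation graphs has $\Omega(n^2/\log n)$ vertices. In particular, it has $\Omega(n^\alpha)$ vertices for every $\alpha<2$.
\end{theorem}

\begin{proof}
Let $U=G(w)$ be such a graph, with $N$ vertices. It also contains all smaller bipartite permutation graphs, since these can be padded with isolated vertices. Assume $n\ge30$ and put
\[
k=\lceil\log_2n\rceil,\qquad m=\lfloor n/30\rfloor,\qquad s=\lfloor n/(2k)\rfloor .
\]
For each sequence $T=(t_1,\ldots,t_k)\in\{5,10,\ldots,5m\}^k$, take $Q_{5m}$ and replace every vertex of the set $\{x_{t_1},\ldots,x_{t_k}\}$ by $s$ twins. The result is a bipartite permutation graph with at most $15m+ks\le n$ vertices, so we may fix a copy of it in $U$. Write down the $s^k$ tuples
\[
(v,u_1,\ldots,u_k)\in V(U)^{k+1}
\]
in which $v$ is the vertex $x_0$ of this copy and $u_j$ is one of the twins replacing $x_{t_j}$.

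The vertices $v$ and $u_j$ are the ends of an induced $Q_{t_j}$. By Lemma~\ref{lem:rigid}, we recover $t_j$ by rounding $|\lambda(u_j)-\lambda(v)|$ up to a multiple of $5$. So each tuple determines $T$, and no tuple is written down twice. Therefore
\[
N^{k+1}\ge(ms)^k .
\]
Since $ms\le n^2\le4^{k+1}$, this gives $N\ge ms/(ms)^{1/(k+1)}\ge ms/4=\Omega(n^2/\log n)$.
\end{proof}

The construction of \cite{LR} has $n^2$ vertices, and it is conjectured in \cite{ALM} that this order of growth is optimal. Theorem~\ref{thm:universal} does not settle the conjecture, but it reduces the gap to a logarithmic factor.

\begin{problem}
Can the factor $\log n$ be removed from Theorem~\ref{thm:universal}?
\end{problem}

\end{document}
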